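# A short proof of the stability of ZND detonations with small heat release or high overdrive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zumbrun proved that ZND detonations of an ideal gas are spectrally stable in one dimension in the small-heat-release and high-overdrive limits. His proof combines a continuity argument at bounded frequencies with an asymptotic analysis at high frequencies. We prove the theorem by one elementary estimate that holds on the whole closed right half-plane. The estimate is uniform up to the Chapman–Jouguet boundary and for arbitrarily weak shocks. One further integration by parts gives high-frequency stability for arbitrary heat release.

## 1. Setting and results

### The waves

We use the normalization of [Z]. The wave speed, the rate constant and the upstream specific volume equal 1, and the upstream velocity is 0. The specific heat is absorbed into the activation energy $\mathcal E$. In the frame of the wave, the Lagrangian ZND equations are $W_t+F(W)_x=R(W)$, where

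$$W=(\tau,u,E,z)^T,\qquad F=(-u-\tau,\;p-u,\;pu-E,\;-z)^T,\qquad R=(0,0,qr,-r)^T,$$

$$E=e+u^2/2,\qquad p=\Gamma e/\tau,\qquad r=\phi z,\qquad \phi=\exp(-\mathcal E/e).$$

A strong detonation $\bar W$ equals the inert state $W_+=(1,0,e_+,1)^T$ for $x>0$, has a shock at $x=0$, and solves $F(\bar W)'=R(\bar W)$ for $x<0$. Put

$$\gamma=\Gamma+1,\qquad p_+=\Gamma e_+,\qquad g_0=1-\gamma p_+ .$$

The waves are parametrized by

$$\Gamma>0,\qquad \mathcal E\ge0,\qquad 0\le e_+<\frac1{\Gamma\gamma},\qquad 0\le q<q_{cj}=\frac{g_0^2}{2(\gamma^2-1)}.$$

From now on $\tau,u,p,\dots$ denote the profile on $x\le0$. A subscript $0$ denotes the value at $x=0^-$, and an integral without limits is over $(-\infty,0]$.

### The stability function

Let $A=dF(\bar W)$. For a normal mode $e^{\lambda t}w(x)$, the flux $Z=Aw$ satisfies

$$Z'=GZ,\qquad G=(dR(\bar W)-\lambda)A^{-1}. \tag{1}$$

For $\operatorname{Re}\lambda>0$, the row solutions of $\eta'=-\eta G$ that decay at $-\infty$ form a line. Choose a nonzero $\eta$ on this line that continues analytically, without vanishing, to a neighbourhood of $\{\operatorname{Re}\lambda\ge0\}$. Step 2 below justifies this choice. Erpenbeck's stability function, which is the adjoint form of the Evans–Lopatinski determinant [Z, §5], is

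$$D(\lambda)=\eta(0)\big(\lambda[\bar W]+R_0\big),\qquad [\bar W]=W_+-\bar W_0 .$$

Another choice of $\eta$ multiplies $D$ by a nonvanishing analytic function. The wave is **spectrally stable** if the only zero of $D$ in $\operatorname{Re}\lambda\ge0$ is a simple zero at $\lambda=0$.

### Previous results

Erpenbeck introduced $D$ in [E1]. He observed stability for small heat release and high overdrive in [E2], and studied high frequencies in [E3]. Zumbrun proved stability in both limits [Z, Corollary 7.5]; see also the survey [Z2]. His proof has three parts.

1. A conjugation lemma constructs $D$ and gives continuity in the parameters.
2. Bounded frequencies are treated by convergence of zeros as $q\to0$, using the known stability of inert shocks.
3. High frequencies are treated, for $q$ bounded away from $q_{cj}$, by rescaling $x$ by $|\lambda|$ and diagonalizing repeatedly [Z, Proposition 7.2]. The argument ends either with a tracking lemma and a variable-coefficient conjugation lemma, or with a variable-coefficient gap lemma [Z, Appendix A].

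The version using Appendix A is the simplest proof I know of. Direct arguments exist for related problems, such as Majda's model [JY] and a piston problem with step ignition and a modified equation of state [ZY]. They do not give this theorem.

### What is new

Define

$$\varepsilon=\frac{(1+\mathcal E)\,\Gamma q}{\tau_0\,g_0}.$$

In both theorems, $\eta$ is normalized as in Step 2.

**Theorem 1.** *For every $K>0$ there is $\varepsilon_*>0$ such that every wave with $\Gamma\le K$ and $\varepsilon\le\varepsilon_*$ is spectrally stable, and*

$$|D(\lambda)|\ge \frac{u_0}{2\gamma}\,|\lambda|\qquad\text{for all }\operatorname{Re}\lambda\ge0 .$$

*Moreover, every wave satisfies $\varepsilon\le(1+\mathcal E)\big((\gamma+1)q+\sqrt q\big)$.*

**Corollary (Zumbrun's theorem).**

(a) *Small heat release. For every $K$ there is $q_*>0$ such that all waves with $\Gamma,\mathcal E\le K$ and $q\le q_*$ are spectrally stable.*

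(b) *High overdrive. Fix $\Gamma$ and the unscaled upstream state, heat release and activation energy. Then the wave is spectrally stable for all sufficiently large speeds $s$.*

Part (a) is immediate from Theorem 1. In (b), the normalized $e_+,q,\mathcal E$ are fixed multiples of $s^{-2}$, so (a) applies.

The proof of Theorem 1 uses one change of variables, independent of $\lambda$, then one Volterra series and the triangle inequality. It needs no splitting of frequencies, high-frequency asymptotics, compactness argument or prior stability theorem.

The conclusion is also stronger than that of [Z]. It gives a lower bound for $|D|$, and it requires no positive lower bound on $q_{cj}-q$, on the shock strength $g_0$, or on $\Gamma$.

The high-frequency theorem of [Z] is no longer needed for the Corollary. It has independent interest, so we recover it in §3, without the restriction on $q_{cj}-q$.

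**Theorem 2.** *For every $K\ge1$ there is $C$ such that every wave with $1/K\le\Gamma\le K$ and $\mathcal E\le K$ satisfies*

$$|e^{\beta}D(\lambda)-\lambda\Delta|\le C|\Delta|\qquad\text{for }\operatorname{Re}\lambda\ge0,\ |\lambda|\ge1,$$

*where $\beta$ and $\Delta\ne0$ are real and independent of $\lambda$. In particular, $D(\lambda)\neq0$ if $\operatorname{Re}\lambda\ge0$ and $|\lambda|>\max(1,C)$.*

**Credit for the tools.** The Volterra equation is the classical device of Jost and Levinson; see [CL, Chapter 3]. Zumbrun uses an integral equation of the same type as a contraction for large $|\lambda|$ [Z, Lemma A.1]. Formula (10) is Erpenbeck's original form of $D$; see [HZ, §4.2]. Comparing its two terms parallels the treatment of a scalar model in [FKR].

Our main observation is that a weight on the reactant perturbation makes all couplings integrable and the coupling into the incoming acoustic wave small. This holds for all $\lambda$ at once.

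## 2. Proof of Theorem 1

In this section the constants in $\lesssim$, $O(\cdot)$ and $C$ depend only on the upper bound $K$ for $\Gamma$. We use the $\ell^1$ norm for rows, the $\ell^\infty$ norm for columns, and the induced norm for matrices.

### The profile

Integrating the conservation laws across the shock gives

$$\tau=1-u,\qquad p=p_++u,\qquad E-pu=e_++q(1-z),\qquad z'=r,\quad z_0=1 .$$

Put $g=\gamma p-\tau=(\gamma+1)u-g_0$. The third relation becomes

$$g^2=g_0^2\Big(1-\frac q{q_{cj}}(1-z)\Big),$$

and the strong detonation is the branch $g>0$. Hence

$$g_0\sqrt z\le g\le g_0,\qquad u_0=\frac{2g_0}{\gamma+1},\qquad u'=\frac{\Gamma qr}{g}\ge0,\qquad \int u'\le\frac{u_0}2. \tag{2}$$

It follows that

$$\frac{\Gamma}{\gamma+1}\le\tau_0\le\tau\le1,\qquad \frac{p_0}2\le p\le p_0,\qquad 1\le\gamma p_0=\tau_0+g_0\le\gamma. \tag{3}$$

In particular $e=p\tau/\Gamma\gtrsim1$, so $z$ decays exponentially at $-\infty$.

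By (3) and $g_0^2\ge\Gamma^2q$,

$$\frac{\Gamma q}{\tau_0g_0}\le\frac{\Gamma q}{\tau_0}+\frac{\Gamma q}{g_0}\le(\gamma+1)q+\sqrt q .$$

This proves the last assertion of the theorem.

### Step 1. Weighted characteristic variables

Let $a=\sqrt{\gamma p\tau}$ and $c=a/\tau$ be the Eulerian and Lagrangian sound speeds. Since $a^2-\tau^2=\tau g>0$, we have $\tau<a<\gamma p$ and $c>1$. Introduce the weights

$$\omega=\frac{\tau_0g_0}{1+\mathcal E}\,z^{-1/4},\qquad \rho=\phi z^{1/4}=(4z^{1/4})' .$$

Then $\int\rho=4$, and (2) gives

$$\frac{(1+\mathcal E)\,r}{\tau g}\le\frac\rho\omega,\qquad \frac{\Gamma q}{\omega}=\varepsilon z^{1/4},\qquad \frac{u'}\tau\le\varepsilon\rho. \tag{4}$$

Let $L$ be the invertible matrix with rows

$$\begin{aligned}
\ell_{1,2}&=\tau\,dp\pm a\,du&&=(-p,\;\pm a-\Gamma u,\;\Gamma,\;0),\\
\ell_3&=\tau\,dp+\gamma p\,d\tau&&=(\Gamma p,\;-\Gamma u,\;\Gamma,\;0),\\
\ell_4&=\omega\,dz&&=(0,\;0,\;0,\;\omega).
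\end{aligned}$$

These are the usual left eigenvectors of $A$, with eigenvalues

$$(\mu_1,\mu_2,\mu_3,\mu_4)=(c-1,\,-c-1,\,-1,\,-1).$$

**Lemma.** *In the variable $y=LZ$, equation (1) is $y'=(\Lambda+B)y$, where*

$$\Lambda=\operatorname{diag}\Big(\frac{-\lambda}{c-1},\ \frac{\lambda}{c+1},\ \lambda,\ \lambda+\frac34\phi\Big).$$

*The matrix $B$ is real and independent of $\lambda$. Its first three rows are $O(\varepsilon\rho)$, and its last row is $O(\rho)$.*

*Proof.* We have $\ell_jw=y_j/\mu_j$ and $a^2\,de/e=\ell_3+\frac\Gamma2(\ell_1+\ell_2)$. Therefore

$$dr\cdot w=-\frac{\phi}{\omega}\,y_4+h,\qquad h=\frac{\mathcal E r}{e\,a^2}\Big(\frac{\Gamma y_1}{2(c-1)}-\frac{\Gamma y_2}{2(c+1)}-y_3\Big). \tag{5}$$

Since $\omega'/\omega=-\phi/4$, equation (1) reads

$$\begin{aligned}
y_j'&=-\frac{\lambda}{\mu_j}\,y_j+\ell_j'Z+\Gamma q\,h-\varepsilon\rho\,y_4\qquad(j=1,2,3),\\
y_4'&=\big(\lambda+\tfrac34\phi\big)y_4-\omega h .
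\end{aligned} \tag{6}$$

It remains to bound $h$ and $\ell_j'Z$. First,

$$1+\frac1{c-1}=\frac{a(a+\tau)}{\tau g}\le\frac{2a^2}{\tau g}.$$

So (4) gives $|\omega h|\lesssim\rho|y|$ and $|\Gamma qh|\lesssim\varepsilon\rho|y|$.

Second, for $j\le3$ only the first two entries of $\ell_j$ vary, and

$$Z_1=\frac{2y_3-y_1-y_2}{2\gamma p},\qquad Z_2=\frac{y_1-y_2}{2a},\qquad p'=u',\qquad \frac{2a'}a=\frac{u'}p-\frac{u'}\tau .$$

As $\tau<a<\gamma p$, we obtain $|\ell_j'Z|\lesssim(u'/\tau)|y|\le\varepsilon\rho|y|$. ∎

### Step 2. The adjoint solution

Let $\operatorname{Re}\lambda\ge0$ and write

$$\eta=m\,\xi L,\qquad m(x)=\exp\Big(-\lambda\int_x^0\frac{dt}{c-1}\Big).$$

Then $|m|\le1$, and the adjoint equation becomes $\xi'=-\xi(N+B)$, where

$$N=\Lambda+\frac{\lambda}{c-1}I=\operatorname{diag}(0,\nu_2,\nu_3,\nu_4),\qquad \operatorname{Re}\nu_j\ge0 .$$

Thus $\Phi(t,x)=\exp(-\int_t^xN)$ satisfies $|\Phi(t,x)|\le1$ for $t\le x$, however large or small $\lambda$ is.

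Let $v=(1,0,0,0)$. Since $vN=0$, we obtain a solution by solving

$$\xi=v+T\xi,\qquad (Tf)(x)=-\int_{-\infty}^x f(t)B(t)\Phi(t,x)\,dt. \tag{7}$$

Integration over an ordered simplex gives

$$|T^nf(x)|\le\frac1{n!}\Big(\int|B|\Big)^n\sup_{t\le x}|f(t)|.$$

Hence $\xi=\sum_{n\ge0}T^nv$ converges, solves (7), and satisfies

$$|\xi(x)-v|\le \exp\Big(\int|B|\Big)\,\sup_{t\le x}|Tv(t)|. \tag{8}$$

Only the first row of $B$ enters $Tv$. The Lemma therefore gives our main estimate:

$$|\xi(x)-v|\le C\varepsilon\exp(C\varepsilon)\,z(x)^{1/4}\qquad(x\le0,\ \operatorname{Re}\lambda\ge0). \tag{9}$$

We check that this $\eta$ is the one required in the definition of $D$.

* *Decay.* By (9), $\eta\ne0$ and $\xi_4\omega$ is bounded, so $\xi L$ is bounded. Thus $\eta$ is bounded, and it decays at $-\infty$ if $\operatorname{Re}\lambda>0$.

* *Analyticity.* For a fixed wave, $B$ decays exponentially and $1/(c-1)$ is bounded. For small $\delta>0$, the kernel $|B(t)||\Phi(t,x)|$ then has an integrable majorant independent of $x\in[t,0]$ and of $\lambda$ with $\operatorname{Re}\lambda>-\delta$. The series converges uniformly there, so its sum is analytic.

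* *Uniqueness for $\operatorname{Re}\lambda>0$.* Fix $x_*$ with $\int_{-\infty}^{x_*}|B|\le\frac12$. Two independent decaying solutions would give a nonzero decaying $\zeta=\eta L^{-1}$ with $\zeta_1(x_*)=0$. Apply variation of constants to $\zeta'=-\zeta(\Lambda+B)$, from $x_*$ in the first component and from $-\infty$ in the others. All kernels have modulus at most 1. So $\sup|\zeta|\le\frac12\sup|\zeta|$ on $(-\infty,x_*]$, a contradiction.

### Step 3. The shock term dominates

Along the profile, $R=A\bar W'$ and $R'=dR\,\bar W'$. Hence $(\eta R)'=\lambda\,\eta\bar W'$. Since $\eta R\to0$ at $-\infty$,

$$D(\lambda)=\lambda\Big(\eta(0)[\bar W]+\int\eta\bar W'\Big). \tag{10}$$

The profile relations give

$$[\bar W]=u_0(1,-1,-p_0,0)^T,\qquad L\bar W'=\big((\tau+a)u',\ (\tau-a)u',\ -gu',\ \omega z'\big)^T .$$

Both $|L(0)[\bar W]|$ and $\int|L\bar W'|$ are $O(u_0)$. This follows from (2), (3) and $\int\omega z'=\frac43\omega_0\le\frac43g_0$. For $\varepsilon\le1$, inserting (9) in (10) therefore gives

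$$D(\lambda)=\lambda\Big(\Delta+\int m\,(\tau+a)u'+O(\varepsilon u_0)\Big),$$

where

$$\Delta=\ell_1(0)[\bar W]=-u_0\,(a_0+p_0+\Gamma p_+). \tag{11}$$

Since $|a'|\lesssim\varepsilon\rho$, we have $\tau<a\le a_0+C\varepsilon$. Together with $|m|\le1$ and $\int u'\le u_0/2$, this yields

$$\Big|\int m\,(\tau+a)u'\Big|\le u_0\,(a_0+C\varepsilon).$$

Consequently, for $\varepsilon\le\varepsilon_*(K)$,

$$|D(\lambda)|\ge u_0\,(p_0-C\varepsilon)\,|\lambda|\ge\frac{u_0}{2\gamma}\,|\lambda|,$$

because $p_0\ge1/\gamma$. By (10), $D(0)=0$. The lower bound shows that this zero is simple and that there is no other in $\operatorname{Re}\lambda\ge0$. This proves Theorem 1 and the Corollary. ∎

## 3. Proof of Theorem 2

Now let $1/K\le\Gamma\le K$ and $\mathcal E\le K$, with constants depending on this $K$. Then $q$, $\varepsilon$ and $c$ are $O(1)$, and $\tau,p,e,a$ are bounded above and away from zero. Steps 1 and 2 did not require $\varepsilon$ to be small.

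Put

$$\tilde\xi(x)=\xi(x)\exp\int_{-\infty}^xB_{11},\qquad \beta=\int B_{11}.$$

Then $\tilde\xi'=-\tilde\xi(N+B-B_{11}I)$, and $\tilde\xi\to v$ at $-\infty$. By variation of constants, $\tilde\xi$ solves (7) with $B-B_{11}I$ in place of $B$. This matrix has zero $(1,1)$ entry, so (8) gives

$$|\tilde\xi(0)-v|\lesssim\sum_{j=2}^4\sup_x|I_j(x)|,\qquad I_j(x)=\int_{-\infty}^xB_{1j}(t)\,\Phi_{jj}(t,x)\,dt .$$

To integrate by parts we need, for $j=2,3,4$,

$$|B_{1j}|+|B_{1j}'|\lesssim\rho,\qquad |\nu_j|\gtrsim|\lambda|,\qquad |\nu_j'|\lesssim|\nu_j|. \tag{12}$$

The logarithmic derivatives of $\tau$, $p$ and $z$ are $O(1)$. So is that of $g$, because (2) gives

$$0\le\frac{g'}g=\frac{(\gamma^2-1)qr}{g^2}\le\frac12 .$$

The same then holds for $\phi$, $\rho$, $r/g$, $c$, $c+1$ and $c-1=g/(a+\tau)$. In particular, $|u''|\lesssim u'\lesssim\rho$.

By (5) and (6), $B_{14}=-\varepsilon\rho$, while $B_{12}$ and $B_{13}$ are $u'$ times smooth functions of $(\tau,p,\Gamma,\mathcal E)$. The singular factor $1/(c-1)$ occurs only in the first column of $B$. This gives the first bound in (12). The other two follow from

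$$\nu_2=\frac{2c\lambda}{(c-1)(c+1)},\qquad \nu_3=\frac{c\lambda}{c-1},\qquad \nu_4=\nu_3+\tfrac34\phi,$$

and $|\nu_4|\ge\max(|\nu_3|,\frac34\phi)$.

Since $\partial_t\Phi_{jj}=\nu_j(t)\Phi_{jj}$, integration by parts and (12) give

$$I_j(x)=\frac{B_{1j}}{\nu_j}(x)-\int_{-\infty}^x\Big(\frac{B_{1j}}{\nu_j}\Big)'\,\Phi_{jj}\,dt=O(|\lambda|^{-1}).$$

Thus $\tilde\xi(0)=v+O(|\lambda|^{-1})$. Also $L(0)[\bar W]=O(u_0)$ and $L(0)R_0=r_0\omega_0(\varepsilon,\varepsilon,\varepsilon,-1)^T=O(u_0)$. Hence, for $|\lambda|\ge1$,

$$e^\beta D(\lambda)=\tilde\xi(0)L(0)\big(\lambda[\bar W]+R_0\big)=\lambda\Delta+O(u_0).$$

Finally, $|\Delta|\ge u_0/\gamma$ by (3) and (11). ∎
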